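\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Morse Integrals on Affine Manifolds]
{Morse Integrals and Hessian Metrics \\ on Closed Affine Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the real counterpart of the transcendental Morse inequality
conjecture on every closed affine manifold with parallel volume: a class with
positive Morse integral contains a flat metric. We also obtain the real
counterparts of the Demailly--P\u{a}un conjecture and of Demailly's volume
formula.
\end{abstract}

\maketitle

\section{Introduction}
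\label{sec-I}

Let $(M^n, D)$ be a closed connected affine manifold, $n \geq 2$, where $D$ is
a flat torsion free connection. We assume throughout that $M$ has a parallel
volume density $dx$, and we use affine coordinates in which $dx$ is the
Lebesgue measure. Let $\alpha$ be a {\em Codazzi tensor} on $M$, that is, a
smooth symmetric $2$-tensor which is locally the Hessian $D^2 \varphi$ of a
function. Write
\[ \alpha_u = \alpha + D^2 u, \quad
   [\alpha] = \{\alpha_u : u \in C^{\infty} (M)\}, \quad
   \alpha^n = \det (\alpha_{ij}) \, dx. \]
A positive definite Codazzi tensor is called a {\em Hessian metric}. Let
$M (\alpha, q)$ be the set where $\alpha$ is nondegenerate with exactly $q$
negative eigenvalues, and define the Morse integrals
\begin{equation}
\label{I10}
 I_0 (\alpha) = \int_{M (\alpha, 0)} \alpha^n, \quad
 I_1 (\alpha) = \int_{M (\alpha, 0) \cup M (\alpha, 1)} \alpha^n.
\end{equation}
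The question we study is whether $I_1 (\alpha) > 0$ forces $[\alpha]$ to
contain a Hessian metric.

This question comes from complex geometry. Let $\alpha$ be a closed real
$(1,1)$ form on a compact complex manifold. Boucksom, Demailly, P\u{a}un and
Peternell~\cite[Conjecture 10.1]{BDPP} conjectured that if
$I_1 (\alpha) > 0$ then $[\alpha]$ contains a K\"ahler current and has volume
at least $I_1 (\alpha)$. For the curvature of a line bundle this follows from
Demailly's Morse inequalities~\cite{Demailly85}. There are two related
conjectures. Demailly and P\u{a}un~\cite{DP} predicted that a nef class with
$\int \alpha^n > 0$ contains a K\"ahler current, and
Demailly~\cite{Demailly10} predicted that the volume of a class is the infimum
of $I_0$ over its representatives.

The weak form of the first conjecture, for differences of nef classes, was
proved by Witt Nystr\"om~\cite{WN} on projective manifolds and recently by
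Tosatti~\cite{Tosatti} on K\"ahler manifolds. Liu, Ma, Marinescu and
Qin~\cite{LMMQ} proved the strong form on projective manifolds and K\"ahler
threefolds, and on all K\"ahler manifolds under a nonvanishing hypothesis. Much
less is known when no K\"ahler metric is given in advance. The criteria of
Guedj and Lu~\cite{GL} and of Boucksom, Guedj and Lu~\cite{BGL} require a bound
for Monge--Amp\`ere masses, which can fail~\cite{XZ}.

On the affine side, Markus asked whether a parallel volume forces $D$ to be
complete. Fried, Goldman and Hirsch~\cite{FGH} proved this for nilpotent
holonomy and Carri\`ere~\cite{Carriere} for flat Lorentz manifolds. Cheng and
Yau~\cite{CY} proved it when $M$ carries a Hessian metric, by solving a real
Monge--Amp\`ere equation.

Our main result answers the question above with no further assumption on $M$.

\begin{theorem}
\label{thm10}
Let $M$ be a closed connected affine manifold with parallel volume and $\alpha$
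a Codazzi tensor on $M$. Assume that
\begin{equation}
\label{I20}
 I_1 (\alpha) > 0.
\end{equation}
Then $[\alpha]$ contains a $D$-parallel Riemannian metric, and
\begin{equation}
\label{I30}
 I_1 (\alpha) \leq \int_M \alpha^n.
\end{equation}
In particular, $D$ is complete and $M$ is finitely covered by a torus.
\end{theorem}

The tensor $\alpha$ may have any signature on parts of $M$, and nothing is
assumed about the holonomy, apart from the parallel volume, or about the
developing map. Thus the hypothesis $\alpha > 0$ in the theorem of Cheng and
Yau is replaced by a single integral inequality. Condition \eqref{I20} cannot
be weakened to $I_0 (\alpha) > 0$, since every class has such representatives.
Nor can it be replaced by $\int_M \alpha^n > 0$, as a parallel tensor of index
two on a flat torus shows.

Fix a Riemannian metric $h$ on $M$. We call $[\alpha]$ {\em nef} if for every
$\epsilon > 0$ it contains a tensor $\alpha_u \geq - \epsilon h$. We set
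$\vol [\alpha] = \int_M \alpha^n$ if $[\alpha]$ contains a Hessian metric, and
$\vol [\alpha] = 0$ otherwise. Theorem~\ref{thm10} leads to the real
counterparts of the other two conjectures.

\begin{theorem}
\label{thm20}
Let $M$ be as in Theorem~\ref{thm10} and $\alpha$ any Codazzi tensor.

{\rm (a)} If $[\alpha]$ is nef then $\int_M \alpha^n \geq 0$. If the integral
is positive then $[\alpha]$ contains a $D$-parallel Riemannian metric.

{\rm (b)} We have
\begin{equation}
\label{I40}
 \sup_u I_1 (\alpha_u) \leq \vol [\alpha] = \inf_u I_0 (\alpha_u).
\end{equation}
\end{theorem}

We do not settle the conjectures on non-K\"ahler complex manifolds, and we do
not know of an earlier statement of their affine versions. When the linear
holonomy preserves a lattice, $TM$ has a compact complex quotient on which
$\alpha$ defines a closed $(1,1)$ form. If the class of this form is integral,
the Morse inequalities of~\cite{Demailly85} apply. In general there is no
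lattice and no line bundle to work with.

We count instead the critical points of the functions $\varphi - p \cdot x$ on
a covering of $M$. In Euclidean space, integrals of this type were studied
through the gradient map by \v{S}ver\'ak~\cite{Sverak}, and
Guerra~\cite{Guerra} used the relation between local minima and separating
saddles. Our pairing of minima with saddles is the usual one from persistent
homology~\cite{ELZ}. Averaging over $p$ is in the spirit of Connes and
Fack~\cite{CF}, and we carry it out by the mass transport
principle~\cite{BLPS}. The difficulty is that $D$ is not known to be complete.
The functions $\varphi - p \cdot x$ need not be proper or satisfy the
Palais--Smale condition, so a local minimum might have no saddle to be paired
with. The main new step is to show that this happens only for a null set of
$p$.

Section~\ref{sec-P} sets up the notation and contains the counting lemma on
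which this step rests. In Section~\ref{sec-M} we prove that global minima have
measure at least $I_1 (\alpha)$. Theorem~\ref{thm10} is proved in
Section~\ref{sec-H} and Theorem~\ref{thm20} in Section~\ref{sec-V}.

\section{Preliminaries}
\label{sec-P}

The cofactor matrix of a Codazzi tensor is divergence free, so
$\int_M \alpha^n$ depends only on $[\alpha]$. The integrands in \eqref{I10},
extended by zero, are continuous functions of the matrix $(\alpha_{ij})$. Hence
$I_0$ and $I_1$ are continuous under uniform convergence of $\alpha$.

On the universal covering of $M$ there are a volume preserving developing map
$x = (x_1, \ldots, x_n)$ and a smooth function $\varphi$ with
$D^2 \varphi = \alpha$. The fundamental group acts on the span of
$1, x_1, \ldots, x_n, \varphi$. Let $\pi: N \to M$ be the Galois covering
corresponding to the kernel of this action, and $\Gamma$ its deck group. Then
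$x$ and $\varphi$ are defined on $N$, and for $\gamma \in \Gamma$,
\begin{equation}
\label{P10}
 x \circ \gamma = A_{\gamma} x + b_{\gamma}, \quad
 \varphi \circ \gamma = \varphi + c_{\gamma} \cdot x + e_{\gamma},
 \quad |\det A_{\gamma}| = 1.
\end{equation}
Only $\gamma = 1$ fixes both $x$ and $\varphi$. For $\alpha_u$ we use the
potential $\varphi + u \circ \pi$. This changes neither $N$ nor the constants
in \eqref{P10}. We fix a relatively compact Borel set $F \subset N$ which meets
each $\Gamma$-orbit exactly once.

For $p \in \R^n$ let
\[ f_p = \varphi - p \cdot x, \qquad
   y = \Big(\frac{\partial \varphi}{\partial x_1}, \ldots,
   \frac{\partial \varphi}{\partial x_n}\Big) : N \to \R^n. \]
The critical set of $f_p$ is $y^{-1} (p)$, and $D^2 f_p = \alpha$. The group
$\Gamma$ acts on $\R^n$ by $\gamma p = (A_{\gamma}^T)^{-1} (p + c_{\gamma})$.
This action preserves the Lebesgue measure $dp$, and by \eqref{P10}
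\begin{equation}
\label{P20}
 y (\gamma z) = \gamma y (z), \qquad
 f_{\gamma p} \circ \gamma - f_p \;\; \mbox{is constant}.
\end{equation}
Let $\nu$ be the lift of the measure $|\alpha^n|$ to $N$. It is
$\Gamma$-invariant, and the area formula gives
\begin{equation}
\label{P30}
 \nu (E) = \int_{\R^n} \# \big(E \cap y^{-1} (p)\big) \, dp
\end{equation}
for Borel sets $E \subset N$. With $N_q = \pi^{-1} (M (\alpha, q))$ we have
\begin{equation}
\label{P40}
 I_0 (\alpha) = \nu (N_0 \cap F), \quad
 I_1 (\alpha) = \nu (N_0 \cap F) - \nu (N_1 \cap F).
\end{equation}

We need the mass transport principle in the following form. Here $y'$ and
$\nu'$ are associated with a tensor $\alpha' \in [\alpha]$, which may be
$\alpha$ itself.

\begin{lemma}
\label{lem-T}
Let $E, E' \subset N$ and $R \subset E \times E'$ be $\Gamma$-invariant Borel
sets such that $y (z) = y' (w)$ for $(z, w) \in R$. Suppose that for almost
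every $p$, each $z \in E \cap y^{-1} (p)$ is the first entry of at least one
pair in $R$, and each $w \in E' \cap y'^{-1} (p)$ is the second entry of at
most one. Then $\nu (E \cap F) \leq \nu' (E' \cap F)$.
\end{lemma}

\begin{proof}
Let $k (A, A')$ be the integral with respect to $dp$ of the number of pairs
$(z, w) \in R \cap (A \times A')$ with $y (z) = p$. Since $dp$ is invariant,
$k (\gamma A, \gamma A') = k (A, A')$. By \eqref{P30},
\[ \begin{aligned}
 \nu (E \cap F) \leq k (F, N) & = \sum_{\gamma} k (F, \gamma F)
   = \sum_{\gamma} k (\gamma^{-1} F, F) \\
 & = k (N, F) \leq \nu' (E' \cap F).
\end{aligned} \]
\end{proof}

We call $p$ {\em regular} if $f_p$ is a Morse function which takes distinct
values at distinct critical points. We call $\alpha$ {\em generic} if almost
every $p$ is regular.

\begin{lemma}
\label{lem-G}
There are functions $u$ of arbitrarily small $C^2$ norm such that $\alpha_u$ is
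generic.
\end{lemma}

\begin{proof}
Choose a smooth embedding $\iota: M \to \R^k$, and for $s \in \R^k$ put
$f_{s, p} = f_p + s \cdot \iota \circ \pi$. For each $s$, Sard's theorem shows
that $f_{s, p}$ is a Morse function for almost every $p$.

Consider the quadruples $(s, p, z, z')$ such that $z, z'$ are nondegenerate
critical points of $f_{s, p}$ and $\pi (z) \neq \pi (z')$. They form a manifold
on which $(s, p)$ are local coordinates. The function
$H = f_{s, p} (z) - f_{s, p} (z')$ satisfies
\[ \frac{\partial H}{\partial s} = \iota (\pi (z)) - \iota (\pi (z')) \neq 0. \]
So $\{H = 0\}$ projects to a null set of $(s, p)$.

Suppose next that $z$ and $\gamma z$, $\gamma \neq 1$, are critical points of
$f_{s, p}$ with the same value. The function
$f_{s, p} \circ \gamma - f_{s, p}$ is affine in $x$ and vanishes at $z$
together with its differential. It is therefore zero, which means
$\varphi \circ \gamma - \varphi = p \cdot (x \circ \gamma - x)$. As $\gamma$
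does not fix both $x$ and $\varphi$, this confines $p$ to a proper affine
subspace. Since $\Gamma$ is countable, Fubini's theorem shows that
$u = s \cdot \iota$ has the required property for almost every $s$.
\end{proof}

The next lemma is the real version of Richberg's approximation
theorem~\cite{Richberg}.

\begin{lemma}
\label{lem-R}
Let $u \in C^0 (M)$ and $c \geq 0$ satisfy $\alpha + D^2 u \geq c h$ in the
sense of distributions. For every $\epsilon > 0$ there is
$u' \in C^{\infty} (M)$ with $\alpha_{u'} \geq (c - \epsilon) h$.
\end{lemma}

\begin{proof}
Take finitely many balls $V_i \Subset V_i'$, each relatively compact in an
affine chart, such that the $V_i$ cover $M$. Let
$\chi_i \in C^{\infty}_c (V_i')$ with $0 \leq \chi_i \leq 1$ and $\chi_i = 1$
on $V_i$. Fix $\eta > 0$ so that $\eta D^2 \chi_i \geq - \epsilon h / 2$.
Mollifying $u$ in the charts, we get smooth functions $u_i$ on $V_i'$ with
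\[ |u_i - u| < \eta / 8, \qquad
   \alpha + D^2 u_i \geq (c - \epsilon / 2) h. \]
Let $u'$ be the regularized maximum, with parameter $\eta / 8$, of the
functions $u_i + \eta \chi_i$; see \cite[I.5.E]{DemaillyBook}. Near
$\partial V_i'$ the $i$-th function lies at least $3 \eta / 4$ below another
one, so $u'$ is smooth on $M$. The regularized maximum is convex, and its
partial derivatives are nonnegative with sum one. Hence
$\alpha_{u'} \geq (c - \epsilon) h$.
\end{proof}

Choose compact sets $B_i \subset B_i' \subset N$, $1 \leq i \leq m$, which $x$
maps diffeomorphically onto concentric closed balls whose radii differ by
$r > 0$, such that the sets $\gamma B_i$ cover $N$. Let $C_0$ bound the
operator norm of $D^2 \varphi$ on each $B_i'$ in the coordinates $x$.

A {\em basin} of $f_p$ of height at most $T$ is a connected component $\Lambda$
of a set $\{f_p < c\}$ such that $f_p \geq c - T$ on $\Lambda$. A basin may a
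priori be noncompact and arbitrarily thin. The following estimate is what
replaces the Palais--Smale condition.

\begin{lemma}
\label{lem-C}
For each $T > 0$ there is a function $n_T \in L^1 (\R^n)$ with the following
property. For every $p$ and $i$, a family of pairwise disjoint basins of $f_p$
of height at most $T$, all meeting $B_i$, has at most $n_T (p)$ members.
\end{lemma}

\begin{proof}
Let $\Lambda \subset \{f_p < c\}$ be such a basin, and let $w$ minimize $f_p$
on the compact set $\ol{\Lambda} \cap B_i$. Then $f_p (w) < c$, so
$w \in \Lambda$. Since $\Lambda$ is open, $w$ is a local minimum of
$f_p|_{B_i}$. Thus either $y (w) = p$, or
\begin{equation}
\label{P50}
 w \in \partial B_i, \qquad y (w) - p = - s \, \mathbf{n} (w), \quad s > 0,
\end{equation}
where $\mathbf{n}$ is the outer unit normal.

In the second case consider the segment $w + \tau \mathbf{n} (w)$,
$0 \leq \tau \leq r$, in $B_i'$. The derivative of $f_p$ along it is at most
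$- s + C_0 r$. If $s \geq 2 C_0 r$, then $f_p$ decreases along the segment,
which therefore stays in $\Lambda$. The total decrease is at least $s r / 2$
and at most $T$. So in all cases
\[ s \leq S := \max \{2 C_0 r, \, 2 T / r\}. \]

Let $n_T (p)$ be the total number, over all $i$, of preimages of $p$ under the
maps
\[ y: B_i \to \R^n, \qquad
   \partial B_i \times [0, S] \ni (w, s) \mapsto y (w) + s \, \mathbf{n} (w). \]
These are smooth maps on compact $n$-dimensional manifolds with boundary, so
$n_T$ is integrable by the area formula. Disjoint basins give distinct points
$w$, and the lemma follows.
\end{proof}

\section{The measure of the global minima}
\label{sec-M}

In this section $\alpha$ is generic. Each $z \in N_0$ is a strict local minimum
of $f_{y (z)}$. Put
\[ g_z = f_{y (z)} - f_{y (z)} (z). \]
For $t > 0$ let $\Lambda (z, t)$ be the component of $\{g_z < t\}$ containing
$z$, and define the {\em depth} of $z$ by
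\[ d (z) = \sup \{t > 0 : g_z \geq 0 \mbox{ on } \Lambda (z, t)\}
   \in (0, \infty]. \]
A point lies in $\Lambda (z, t)$ exactly when it is joined to $z$ by a path on
which $g_z < t$. This has three consequences.

First, $\Lambda (z, t) = \bigcup_{s < t} \Lambda (z, s)$. So for finite
$t \leq d (z)$, the set $\Lambda (z, t)$ is a basin of height at most $t$ on
which $g_z \geq 0$. Second, $d (z) = \infty$ if and only if $z$ is a global
minimum of $f_{y (z)}$. Third, $d$ is upper semicontinuous, and for any
$B \subset N$ the condition $\Lambda (z, t) \cap B \neq \emptyset$ is open in
$(z, t)$. All sets used below are therefore Borel. By \eqref{P20},
$d (\gamma z) = d (z)$ and $\Lambda (\gamma z, t) = \gamma \Lambda (z, t)$.

\begin{proposition}
\label{prop-C}
For $\nu$-almost every $z \in N_0$, the set $\Lambda (z, t)$ is relatively
compact for every finite $t \leq d (z)$.
\end{proposition}

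\begin{proof}
Let $Z \subset N_0$ be an invariant Borel set and $\tau: Z \to (0, T]$ an
invariant Borel function with $\tau \leq d$. Write
$\Lambda_z = \Lambda (z, \tau (z))$. We claim that $\Lambda_z$ is relatively
compact for almost every $z \in Z$, provided that
\begin{equation}
\label{M10}
 \Lambda_z \cap \Lambda_{z'} = \emptyset \quad
 \mbox{for $p$ regular and distinct $z, z' \in Z \cap y^{-1} (p)$}.
\end{equation}
Let $k (z)$ be the number of pairs $(i, \gamma)$ such that $\gamma B_i$ meets
$\Lambda_z$. By the invariance of $\nu$, \eqref{P30} and Lemma~\ref{lem-C},
\begin{equation}
\label{M20}
\begin{aligned}
 \int_{Z \cap F} k \, d\nu
 & = \sum_{i, \gamma} \nu \{z \in Z \cap F :
         B_i \cap \Lambda_{\gamma^{-1} z} \neq \emptyset\} \\
 & = \sum_i \nu \{z \in Z : B_i \cap \Lambda_z \neq \emptyset\}
   \leq m \int_{\R^n} n_T \, dp < \infty.
\end{aligned}
\end{equation}
Hence $k$ is finite almost everywhere on $Z$, which proves the claim. We apply
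it twice, writing $f = f_p$.

First take $\tau \equiv t$ and $Z = \{d \geq t\}$. Suppose that $\Lambda_z$
meets $\Lambda_{z'}$, with $f (z) \leq f (z')$. Then
$\Lambda_z \subset \Lambda_{z'}$. As $z'$ minimizes $f$ on $\Lambda_{z'}$, we
get $f (z) = f (z')$, and so $z = z'$. Thus \eqref{M10} holds. Let $t$ run over
the positive rationals. We find that the invariant set
\[ Z' = \{z \in N_0 : \Lambda (z, t) \Subset N \mbox{ for all } t < d (z)\} \]
has full measure in $N_0$.

Next take $\tau = d$ and
\[ Z = \{z \in Z' : d (z) \leq T, \;
   \Lambda (z, d (z)) \mbox{ is not relatively compact}\}. \]
Suppose that $\Lambda_z$ meets $\Lambda_{z'}$, with
\[ c := f (z) + d (z) \leq c' := f (z') + d (z'). \]
Then $\Lambda_z \subset \Lambda_{z'}$. Assume $c < c'$, and join $z$ to $z'$ by
a path in $\Lambda_{z'}$. There is $c'' \in (c, c')$ with $f < c''$ on this
path, so $\Lambda_z \subset \Lambda (z', c'' - f (z'))$. The latter set is
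relatively compact because $z' \in Z'$, which contradicts $z \in Z$. Hence
$c = c'$ and $\Lambda_z = \Lambda_{z'}$. Both $z$ and $z'$ minimize $f$ on this
set, so $z = z'$. Thus \eqref{M10} holds again, and the claim gives
$\nu (Z) = 0$. Letting $T \to \infty$ completes the proof.
\end{proof}

Let $G = \{z \in N_0 : d (z) = \infty\}$.

\begin{proposition}
\label{prop-M}
We have $\nu (G \cap F) \geq I_1 (\alpha)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-C} and \eqref{P30}, almost every $p$ is regular and
such that the conclusion of Proposition~\ref{prop-C} holds at every point of
$N_0 \cap y^{-1} (p)$. Fix such a $p$ and write $f = f_p$.

We begin with an observation. Let $U$ be a finite union of relatively compact
components of $\{f < c\}$, and assume that
\begin{equation}
\label{M30}
 \mbox{every point of $\partial U$ has a neighborhood $V$ with
 $V \cap \{f < c\} \subset U$}.
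\end{equation}
Then for small $\epsilon > 0$, every component of $\{f < c + \epsilon\}$ which
meets $U$ is contained in $U \cup \{f \geq c\}$. Indeed, $\ol{U}$ has an open
neighborhood $W'$ with $W' \cap \{f < c\} = U$. A point of
$W' \setminus \ol{U}$ at which $f = c$ is a local minimum, and such points do
not accumulate because $f$ is Morse. So there is an open set $W$ with
$\ol{U} \subset W \Subset W'$ and $f > c$ on $\partial W$. It suffices to take
$\epsilon < \min_{\partial W} f - c$.

Now let $z \in N_0 \cap y^{-1} (p)$ have finite depth, and put
\[ c = f (z) + d (z), \qquad \Lambda = \Lambda (z, d (z)). \]
If \eqref{M30} held for $U = \Lambda$, we would have $f \geq f (z)$ on
$\Lambda (z, d (z) + \epsilon)$, contrary to the definition of $d (z)$. So
\eqref{M30} fails at some $w \in \partial \Lambda$, where $f (w) = c$. This
point is not a local minimum. Near a noncritical point, or a critical point of
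index at least two, the set $\{f < c\}$ is connected in suitable small
neighborhoods, and \eqref{M30} holds there. Therefore $w$ is a critical point
of index one. It is the only critical point with value $c$, and near $w$ the
set $\{f < c\}$ has exactly two components.

We show that no other $z' \in N_0 \cap y^{-1} (p)$ satisfies
$f (z') + d (z') = c$. Otherwise we may assume $f (z) < f (z')$. Since $z'$
minimizes $f$ on $\Lambda' = \Lambda (z', d (z'))$, we have
$\Lambda' \neq \Lambda$. By the preceding paragraph $w$ lies on the boundary of
both sets, so each of them contains one of the two local components at $w$. It
follows that $U = \Lambda \cup \Lambda'$ satisfies \eqref{M30}. As
$f \geq f (z)$ on $U$, we again get $f \geq f (z)$ on
$\Lambda (z, d (z) + \epsilon)$, a contradiction.

We have shown that Lemma~\ref{lem-T} applies to $E = N_0 \setminus G$,
$E' = N_1$ and
\[ R = \{(z, w) \in E \times E' : y (z) = y (w), \; g_z (w) = d (z)\}. \]
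Hence $\nu ((N_0 \setminus G) \cap F) \leq \nu (N_1 \cap F)$. By \eqref{P40}
this is the desired inequality.
\end{proof}

\begin{remark}
The parallel volume enters this section through the invariance of $dp$ and
$\nu$, in Lemma~\ref{lem-T} and in \eqref{M20}. The completeness statement in
Theorem~\ref{thm10} is false without it. For example, $\sum dx_i^2 / x_i^2$ is
a Hessian metric on the quotient of $(0, \infty)^n$ by a lattice of diagonal
matrices, and this affine manifold is incomplete.
\end{remark}

\section{Existence of Hessian metrics}
\label{sec-H}

We now show that one global minimum with relatively compact basins is enough to
produce a Hessian metric.

\begin{proposition}
\label{prop-H}
Suppose that there is $z \in N_0$ such that $d (z) = \infty$ and
$\Lambda (z, t)$ is relatively compact for all $t > 0$. Then $[\alpha]$
contains a Hessian metric.
\end{proposition}

\begin{proof}
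Let $p = y (z)$, and let $\mathcal{A}$ be the set of affine functions $\ell$ on
$\R^n$ such that $\ell \circ x \leq \varphi$ on $N$. It is not empty, because
$f_p$ is bounded from below. Define
\[ \Psi = \sup_{\ell \in \mathcal{A}} \ell \circ x \leq \varphi. \]
This function is finite and convex in affine charts, hence continuous. By
\eqref{P10}, the map
$\ell \circ x \mapsto \ell \circ x \circ \gamma
- (\varphi \circ \gamma - \varphi)$ permutes the functions in the supremum. So
$v = \Psi - \varphi$ is $\Gamma$-invariant, and in particular bounded.

Let $f = \Psi - p \cdot x = f_p + v$, and for $t > f (z)$ let $U_t$ be the
component of $\{f < t\}$ containing $z$. These sets exhaust $N$. They are
relatively compact, by our assumption and the boundedness of $v$. Fix $t$ with
$\ol{F} \subset U_{t-1}$, and then $\delta > 0$ with $\delta |x|^2 < 1$ on
$\ol{U_t}$. Put
\[ q = p \cdot x + t - 1 + \delta |x|^2. \]
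The function $q - \Psi = t - 1 - f + \delta |x|^2$ is positive on $U_{t-1}$ and
negative on $\partial U_t$. Define $w = \max \{q - \Psi, 0\}$ on $U_t$ and
$w = 0$ elsewhere. Then $w$ is continuous with compact support, $\Psi + w$ is
locally convex on $N$, and $\Psi + w = q$ near $\ol{F}$.

The translates of the support of $w$ form a locally finite family, and no point
lies in more than $k$ of them, for some integer $k$. The invariant function
\[ u = v + \frac{1}{k} \sum_{\gamma \in \Gamma} w \circ \gamma \]
descends to a continuous function on $M$. Near any point of $\ol{F}$ we can
write
\begin{equation}
\label{H10}
 \varphi + u = \frac{1}{k} \sum_{j = 1}^{k'} (\Psi + w \circ \gamma_j)
   + \Big(1 - \frac{k'}{k}\Big) \Psi,
\end{equation}
where $k' \leq k$ and $\gamma_1 = 1$. Each $\Psi + w \circ \gamma_j$ differs
from $(\Psi + w) \circ \gamma_j$ by an affine function, so it is locally
convex. The term with $j = 1$ equals $q$. Thus \eqref{H10} gives
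$\alpha + D^2 u \geq (2 \delta / k) \sum dx_i^2$ near $\ol{F}$, in the sense of
distributions. Hence $\alpha + D^2 u \geq c h$ on $M$ for some $c > 0$, and
Lemma~\ref{lem-R} provides a Hessian metric in $[\alpha]$.
\end{proof}

We use the theorem of Cheng and Yau~\cite{CY} in the following form; see also
\cite{Delanoe} and \cite[Chapter 8]{Shima}. {\em On a closed affine manifold
with parallel volume, the class of any Hessian metric contains a $D$-parallel
Riemannian metric.} The nonorientable case follows from the orientable one by
passing to the double covering and averaging.

\begin{proposition}
\label{prop-V}
If $[\alpha]$ contains a Hessian metric, then
\begin{equation}
\label{H20}
 I_1 (\alpha) \leq \int_M \alpha^n \leq I_0 (\alpha).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-G} and continuity we may assume that $\alpha$ is generic. Let
$\alpha' \in [\alpha]$ be a parallel metric. Then $D$ is its Levi-Civita
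connection, so $D$ is complete and $x$ identifies $N$ with $\R^n$. The
potential $\varphi'$ of $\alpha'$ is a quadratic polynomial with positive
definite Hessian. Therefore $y'$ is bijective, and $\varphi - \varphi'$ is
bounded.

For regular $p$, the function $f_p$ attains its minimum at exactly one point,
and this point lies in $G$. So both $G \cap y^{-1} (p)$ and $y'^{-1} (p)$
consist of one point. Applying Lemma~\ref{lem-T} in both directions, we obtain
\[ \nu (G \cap F) = \nu' (F) = \int_M \alpha'^n = \int_M \alpha^n. \]
Now \eqref{H20} follows from Proposition~\ref{prop-M} and the inclusion
$G \subset N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm10}]
By Lemma~\ref{lem-G} there is a generic tensor in $[\alpha]$ which still
satisfies \eqref{I20}. For this tensor $\nu (G) > 0$, by
Proposition~\ref{prop-M}. By Proposition~\ref{prop-C}, some $z \in G$ satisfies
the hypothesis of Proposition~\ref{prop-H}. Hence $[\alpha]$ contains a Hessian
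metric, and therefore a parallel one. Inequality \eqref{I30} is part of
\eqref{H20}. Finally, $D$ is the Levi-Civita connection of a flat metric on a
closed manifold. It is complete, and $M$ is finitely covered by a torus by
Bieberbach's theorem.
\end{proof}

\section{Nef classes and the volume}
\label{sec-V}

Theorem~\ref{thm20} follows from the results above and two more propositions.

\begin{proposition}
\label{prop-N}
There is a constant $C$, depending only on $(M, D, dx)$, $h$ and $\alpha$, such
that if $\alpha_u \geq - \epsilon h$ with $0 < \epsilon \leq 1$, then
\begin{equation}
\label{V10}
 \Big|I_q (\alpha_u) - \int_M \alpha^n\Big| \leq C \epsilon, \quad q = 0, 1.
\end{equation}
\end{proposition}

\begin{proof}
Fix a finite affine atlas of relatively compact charts, and $\rho > 0$ such
that every point is the center of a ball of radius $2 \rho$ in one of them.
Choose $K$ with $2 K \sum dx_i^2 \geq \alpha + 2 h$ in each chart. Then
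\begin{equation}
\label{V20}
 D^2 (u + K |x|^2) \geq \alpha_u + 2 h \geq h.
\end{equation}
Normalize $u$ by $\sup_M u = 0$. Suppose that $u \geq - A$ at the center of one
of these balls. The midpoint inequality for the convex function $u + K |x|^2$
gives $u \geq - 2 A - 8 K \rho^2$ on the ball. Starting from a maximum point,
we obtain $|u| \leq C$ on $M$ after a bounded number of steps.

By convexity, the gradient of $u + K |x|^2$ is then bounded on the concentric
balls of radius $\rho$. The integral of $\det D^2 (u + K |x|^2)$ over such a
ball is the volume of its gradient image. So \eqref{V20} yields
\[ \int_M (\alpha_u + 2 h)^n \leq C. \]
The eigenvalues $\lambda_i$ of $\alpha_u$ with respect to $h$ satisfy
$\max \{1, |\lambda_i|\} \leq \lambda_i + 2$. Outside $M (\alpha_u, 0)$ one of
them lies in $[- \epsilon, 0]$, and there
$|\alpha_u^n| \leq \epsilon (\alpha_u + 2 h)^n$. Since
$\int_M \alpha_u^n = \int_M \alpha^n$, we get \eqref{V10}.
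\end{proof}

The second proposition is proved by the duality argument of
Lamari~\cite{Lamari}. We use a standard fact about an elliptic operator
$P = b^{ij} \partial_i \partial_j$ on $M$: its kernel consists of the
constants, and the kernel of its adjoint is spanned by a positive function
(compare \cite{Loftin}).

\begin{proposition}
\label{prop-L}
If $[\alpha]$ is not nef, then $M (\alpha_u, 0) = \emptyset$ for some $u$.
\end{proposition}

\begin{proof}
For a smooth symmetric contravariant tensor $a$ write
$\langle a, \alpha \rangle = \int_M a^{ij} \alpha_{ij} \, dx$. It suffices to
find a positive definite $a$ with
\begin{equation}
\label{V30}
 \partial_i \partial_j a^{ij} = 0, \qquad \langle a, \alpha \rangle < 0.
\end{equation}
Indeed, the adjoint of $a^{ij} \partial_i \partial_j$ then has the constants as
its kernel. So there is a smooth $u$ for which $a^{ij} (\alpha_{ij} + u_{ij})$
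is a negative constant, and $\alpha_u$ is nowhere positive definite.

By the fact just recalled there is a positive definite $a_0$ with
$\partial_i \partial_j a_0^{ij} = 0$. Let $\mu = \langle a_0, \alpha \rangle$.
If $\mu < 0$ we are done, so assume $\mu \geq 0$. Let $\mathcal{K}$ be the set
of positive semidefinite tensor valued measures $S$ with
$\langle a_0, S \rangle = \mu$. It is a nonempty compact convex set of
distributions. The affine space
\[ \mathcal{F} = \{\alpha + D^2 u : u \mbox{ is a distribution on } M\} \]
is closed, because $a_0^{ij} \partial_i \partial_j$ is elliptic. If
$\alpha + D^2 u \geq 0$, then $u$ is locally the sum of a convex function and a
smooth one. It is therefore continuous, and $[\alpha]$ is nef by
Lemma~\ref{lem-R}. Hence $\mathcal{K} \cap \mathcal{F} = \emptyset$.

The Hahn--Banach theorem now gives a smooth tensor $b$ with
\[ \partial_i \partial_j b^{ij} = 0, \qquad
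   \langle b, \alpha \rangle < \kappa
   := \min_{S \in \mathcal{K}} \langle b, S \rangle. \]
If $\mu = 0$, then $\kappa = 0$ and $a = b + C a_0$ satisfies \eqref{V30} for
large $C$. If $\mu > 0$, then $b' = b - (\kappa / \mu) a_0$ is positive
semidefinite and $\langle b', \alpha \rangle < 0$. In this case we take
$a = b' + \delta a_0$ with $\delta > 0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm20}]
Let $[\alpha]$ be nef. Since $I_0 \geq 0$, \eqref{V10} shows that
$\int_M \alpha^n \geq 0$. If the integral is positive, then \eqref{V10} gives a
representative with $I_1 > 0$, and Theorem~\ref{thm10} applies. This proves
(a).

If $[\alpha]$ contains a Hessian metric, then \eqref{I40} follows from
\eqref{H20}, since $I_0$ equals $\int_M \alpha^n$ at that metric. Suppose that
it does not. Then $I_1 (\alpha_u) \leq 0$ for all $u$ by Theorem~\ref{thm10},
and it remains to show that $\inf_u I_0 (\alpha_u) = 0$. If $[\alpha]$ is not
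nef, this follows from Proposition~\ref{prop-L}. If it is nef, then
$\int_M \alpha^n = 0$ by (a), and it follows from \eqref{V10}.
\end{proof}

\end{document}
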